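\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks[4]

\newcommand{\vep}{\varepsilon}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\pagestyle{plain}

\title{Exact multiplicity of steady states in \\ the wave-pinning model for cell polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive steady states of the wave-pinning model of Mori, Jilkine and Edelstein-Keshet with cubic kinetics on an interval. The increasing steady states form a single curve. For arbitrary diffusion coefficients $\vep^2$ and $D$, we prove that the total mass has exactly two turning points on this curve if $\vep$ is below a threshold $\vep_*(D)$, and none otherwise. This gives the exact number of increasing steady states of any prescribed mass, which is at most three. We next show that the solutions outside the arc joining the turning points are unstable. Finally, for the limiting problem $D=\infty$, we prove that every solution between the turning points is linearly stable.
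\end{abstract}

\maketitle

\section{Introduction}

We study the system
\begin{equation}\label{sp}
\left\{
\begin{aligned}
&\vep^2u_{xx}+f(u,v)=0, \quad x\in(0,1),\\
&Dv_{xx}-f(u,v)=0, \quad x\in(0,1),\\
&u_x=v_x=0 \ \mbox{ at } x=0,1, \qquad u,v>0 \ \mbox{ in } [0,1],\\
&\textstyle\int_0^1(u+v)\,dx=K,
\end{aligned}
\right.
\end{equation}
where $\vep>0$, $D\in(0,\infty]$, $K>0$ and
\begin{equation*}
f(u,v)=u(1-u)(u-1-v).
\end{equation*}
When $D=\infty$, the second equation is replaced by the requirement that $v$ be a constant, and we speak of the limiting problem. A solution is called increasing if $u_x>0$ in $(0,1)$. We ask how many increasing solutions exist for given $(\vep,D,K)$, and which of them are stable.

\subsection{Background and known results}

Solutions of \eqref{sp} are the steady states of mass $K$ of
\begin{equation*}
\vep u_t=\vep^2u_{xx}+f(u,v),\qquad \vep v_t=Dv_{xx}-f(u,v)
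\end{equation*}
under the Neumann condition. This is the wave-pinning model of Mori, Jilkine and Edelstein-Keshet \cite{MJE08,MJE11}, in which $u$ and $v$ are the concentrations of the active and inactive forms of a protein. A front of activation uses up the inactive form and stops inside the cell, and the resulting steady state represents a polarized cell.

The bifurcation diagram was computed numerically in \cite{MJE11}. The computations indicate that the pinned front stays stable as $\vep$ increases until it is lost, generically at a saddle-node point, and that the saddle-node points form two curves which merge in the $(K,\vep)$-plane.

Several parts of this picture have been justified. For the limiting problem, branches near the constant solutions and near $\vep=0$ were studied in \cite{KT13}, and all solutions were expressed by elliptic functions in \cite{MKNTY15}. Existence, nonexistence and exact multiplicity were obtained in \cite{MKTY16} with $K$ and the constant $v$ prescribed and $\vep$ as the unknown. This describes the bifurcation curves as graphs over $v$, but it does not bound the number of their turning points. The existence region for finite $D$ is discussed in \cite{M21}. For small $\vep$ and general bistable kinetics, solutions with a single layer and their stability are treated in \cite{IK25,KTI24}. As far as we know, the number of solutions for prescribed $\vep$ and $K$, and the stability of the pinned front up to the saddle-node points, have remained open even for $D=\infty$.

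The corresponding counting problem for the Cahn--Hilliard equation was studied in \cite{GN95,KMY07} by means of Picard--Fuchs equations and complete elliptic integrals. There the unknown constant enters the nonlinearity additively and the linearization is self-adjoint. Neither property holds for \eqref{sp}.

We solve the counting problem for all $(\vep,D,K)$, and the stability problem for $D=\infty$.

\subsection{Main result}

The eigenvalue problem associated with a solution of \eqref{sp} is
\begin{equation}\label{evp}
\left\{
\begin{aligned}
&\vep^2\varphi_{xx}+f_u\varphi+f_v\psi=\mu\varphi,\\
&D\psi_{xx}-f_u\varphi-f_v\psi=\mu\psi,\\
&\varphi_x=\psi_x=0 \ \mbox{ at } x=0,1,\qquad \textstyle\int_0^1(\varphi+\psi)\,dx=0.
\end{aligned}
\right.
\end{equation}
For $D=\infty$, the second equation is replaced by the requirement that $\psi$ be a constant. We call the solution stable if every eigenvalue has negative real part, and unstable if some eigenvalue has positive real part. Put
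\begin{equation*}
K_0:=1+\pi^2\vep^2.
\end{equation*}

\begin{thm}\label{mthm}
Let $D\in(0,\infty]$. For each $\vep>0$, the increasing solutions of \eqref{sp} with all possible values of $K$ form a smooth simple curve
$\{(\cK(r),u(\cdot,r),v(\cdot,r))\}_{r>r_0}$, where $\cK(r)\to K_0$ as $r\to r_0$ and $\cK(r)\to\infty$ as $r\to\infty$. Moreover, there is $\vep_*=\vep_*(D)\in(0,\sqrt D)$ for which the following hold.
\begin{enumerate}[(i)]
\item
If $\vep>\vep_*$, then $\cK'>0$ everywhere, and if $\vep=\vep_*$, then $\cK'>0$ except at one point. In both cases \eqref{sp} has exactly one increasing solution for $K>K_0$ and none for $K\le K_0$.
\item
If $\vep<\vep_*$, then $\cK$ has exactly two critical points: a nondegenerate local maximum $K_+$, followed by a nondegenerate local minimum $K_-$. The number of increasing solutions of \eqref{sp} equals the number of those intervals among
\begin{equation*}
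(K_0,K_+],\qquad (K_-,K_+),\qquad [K_-,\infty)
\end{equation*}
which contain $K$.
\item
Every solution with $\cK'(r)>0$ is unstable.
\item
If $D=\infty$, then every solution with $\cK'(r)<0$ is stable. Thus the limiting problem has a stable increasing solution if and only if $\vep<\vep_*$ and $K_-<K<K_+$, and this solution is unique.
\end{enumerate}
\end{thm}

\begin{remk}
The bound three is attained for every $\vep<\vep_*$, since $K_+>\max\{K_0,K_-\}$.

Every nonconstant solution is obtained by reflections from an increasing solution of the problem with parameters $(n\vep,n^2D,K)$, where $n$ is its number of monotone pieces. The theorem therefore counts all nonconstant solutions.

For finite $D$, the theorem leaves at most one increasing solution of each mass which can be stable. We do not prove its stability in that case.
\end{remk}

The main difficulty is to exclude additional pairs of turning points. We parametrize the curve by the Eisenstein series of weight four of the underlying period lattice. Ramanujan's differential equations then reduce the sign of $\cK'$ to that of a function $F$ of two variables. We show that all degenerate zeros of $F$ have the same local type, and deduce that there is only one. Counting degenerate solutions by fixing a sign at each of them is a familiar strategy; see \cite{SW81} for turning points and \cite{K22} for secondary bifurcations. The only series that we evaluate numerically are three Eisenstein series at $q=1/40$.

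Section~\ref{sec:pre} derives the formula for $\cK'$. Turning points are counted in Section~\ref{sec:tp}, and \eqref{evp} is analyzed in Section~\ref{sec:st}. Section~\ref{sec:pf} completes the proof of Theorem~\ref{mthm}.

\section{Preliminaries}\label{sec:pre}

We first reduce \eqref{sp} to a scalar equation, then collect facts about Eisenstein series, and finally use them to differentiate the mass. A bar over a function denotes its mean value.

\subsection{Reduction to a scalar equation}

Set
\begin{equation*}
\delta:=\frac{\vep^2}{D}\in[0,\infty),\qquad
k:=\frac{1+\delta}{2\pi^2\vep^2},\qquad
c:=\frac{1-\delta}{1+\delta}\in(-1,1],\qquad
r_0:=1+\frac1{2k}.
\end{equation*}
We use the following consequence of the monotonicity of the period function.

\begin{thm}[\cite{S85,SW81}]\label{thm:cub}
Let $\Pi$ be a real cubic polynomial with negative leading coefficient. The Neumann problem for $u_{xx}+\Pi(u)=0$ on $(0,l)$ has an increasing solution if and only if $\Pi$ has three real zeros $u_1<u_2<u_3$ and $l^2\Pi'(u_2)>\pi^2$. This solution is unique and satisfies $u_1<u(0)<u_2<u(l)<u_3$.
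\end{thm}

For a solution of \eqref{sp}, the function $v+\delta u$ is constant. Writing the constant as $(1+\delta)r-1$, we get
\begin{equation}\label{sc}
u_{xx}+2\pi^2k\,u(1-u)(u-r)=0,\qquad v=r-1+\delta(r-u).
\end{equation}
An increasing solution takes the value of the middle one of $0,1,r$. Hence $u>0$ forces $r>0$, and then $v>0$ forces $r>1$. By Theorem~\ref{thm:cub}, we must have $r>r_0$. Conversely, each $r>r_0$ gives exactly one increasing solution, and it satisfies $0<u<r$ and $v>r-1$. Its mass is
\begin{equation}\label{mass}
\cK(r)=(1-\delta)\bar u+(1+\delta)r-1.
\end{equation}
As $r\to r_0$, any limit of these solutions is a nondecreasing solution taking the value $1$, and so it equals $1$. Since also $\cK(r)>r-1$, we have
\begin{equation}\label{lim}
\lim_{r\to r_0}\cK(r)=K_0,\qquad \lim_{r\to\infty}\cK(r)=\infty.
\end{equation}

\subsection{Eisenstein series}

For $0<q<1$, let
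\begin{equation*}
P=1-24\sum_{n\ge1}\frac{nq^n}{1-q^n},\quad
Q=1+240\sum_{n\ge1}\frac{n^3q^n}{1-q^n},\quad
R=1-504\sum_{n\ge1}\frac{n^5q^n}{1-q^n}.
\end{equation*}
They satisfy $Q^3>R^2$ and Ramanujan's equations \cite{R16}
\begin{equation*}
q\frac{dP}{dq}=\frac{P^2-Q}{12},\qquad
q\frac{dQ}{dq}=\frac{PQ-R}{3},\qquad
q\frac{dR}{dq}=\frac{PR-Q^2}{2}.
\end{equation*}
Since $Q$ increases from $1$ to $\infty$, we may use $Q$ or $w:=\sqrt Q$ in place of $q$. Define
\begin{equation*}
A:=-2\frac{dP}{dQ}>0,\qquad b:=-\frac23\frac{dR}{dQ}.
\end{equation*}
Ramanujan's equations give
\begin{equation}\label{Ab}
b=P+2AQ,\qquad bP=Q+2AR.
\end{equation}
We shall work with the normalized quantities
\begin{equation*}
m:=1+\frac Pw,\qquad a:=1+\frac R{w^3},\qquad y:=\frac bw-1,\qquad B:=wA.
\end{equation*}
A dot stands for $w\,d/dw$. The next lemma is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:E}
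The following hold.
\begin{enumerate}[(i)]
\item
We have $0<a<m<2$ and $0<5y<\sqrt{2a}$. With $\sigma:=(a+y)/(m-a)$ and $\nu:=12+5y-7m$,
\begin{gather*}
B=1-\frac{m-y}2,\qquad y=\frac{a(2-m)}{m-a},\\
\dot m=-\frac{m+y}2,\qquad \dot a=-\frac{3a(2+y)}m,\qquad \dot y=-\frac{\sigma\nu}2.
\end{gather*}
Moreover, $a/m^2\to0$ as $w\to\infty$.
\item
If $q\le1/40$, then $m>1.12$ and $\sqrt a>0.123m$.
\item
If $q\ge1/40$, then
\begin{gather*}
m<1.122,\quad a<0.0178m,\quad y<0.0142m,\quad y<a+0.002,\quad \sigma\le\frac{2.06a}{m^2},\\
y\le-\dot y\le0.062m,\quad \ddot y\le0.38,\quad 0.439<B<1,\quad 0<\dot B\le\frac{m-y}4<B.
\end{gather*}
\end{enumerate}
\end{lem}

\subsection{The mean value of an increasing solution}

Put $\omega:=\pi/\sqrt{12}$ and write $q=\exp(-2\pi\tau)$. Let $\wp$ and $\zeta$ be the Weierstrass functions with half-periods $\omega$ and $i\tau\omega$. With this normalization (see \cite[Chapter~23]{NIST}),
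\begin{equation*}
\wp'^2=4(\wp^3-3Q\wp-2R),\qquad \zeta(x+2\omega)=\zeta(x)+2\omega P.
\end{equation*}
The zeros of $z^3-3Qz-2R$ satisfy $e_3<-w<e_2<w<e_1$, and
\begin{equation*}
e_1=3-P+24\sum_{n\ge1}\frac{q^n}{(1+q^n)^2}.
\end{equation*}
Thus $de_1/dQ>0$, and $e_1$ runs from $2$ to $\infty$. Differentiation of $e_1^3=3Qe_1+2R$ gives $(e_1^2-Q)\,de_1/dQ=e_1-b$, whence $e_1>b$.

Consider the normalized problem
\begin{equation}\label{Ueq}
U_{xx}=2U^3-6zU-4Y\ \mbox{ in }(0,\omega),\qquad U_x(0)=U_x(\omega)=0,
\end{equation}
for $(z,Y)$ in the connected set $\Omega:=\{z>2,\ Y^2<z^3-3z-2\}$. As $q$ increases from $0$ to the value at which $e_1=z$, the quantity $z^3-3Qz-2R$ has $Q$-derivative $-3(z-b)<0$ and decreases from $z^3-3z-2$ to $0$. Hence there is a unique $q$, depending smoothly on $(z,Y)\in\Omega$, such that
\begin{equation}\label{qdef}
Y^2=z^3-3Qz-2R,\qquad z\ge e_1>\max\{b,w\}.
\end{equation}

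\begin{lem}\label{lem:U}
The increasing solution of \eqref{Ueq} depends smoothly on $(z,Y)\in\Omega$ and satisfies
\begin{gather}
U_x^2=U^4-6zU^2-8YU+12Q-3z^2,\label{fi}\\
d\bar U=-\frac{3AY\,dz+2(1-Az)\,dY}{6(z-b)}.\label{dU}
\end{gather}
\end{lem}

\begin{proof}
Choose $\theta\in(0,2\omega)$ with $\wp(\theta)=z$ and $\wp'(\theta)=-2Y$, and set
\begin{equation*}
U(x):=\zeta(x_*+\theta/2)-\zeta(x_*-\theta/2)-\zeta(\theta),\qquad x_*:=x+\omega+i\tau\omega.
\end{equation*}
This is the classical uniformization of the quartic \eqref{fi}, as one checks by comparing Laurent expansions at the two poles. On the real line $U$ is real, even and $2\omega$-periodic. Its derivative $\wp(x_*-\theta/2)-\wp(x_*+\theta/2)$ vanishes exactly on $\omega\mathbb Z$ and is positive on $(0,\omega)$. Hence $U$ is the required solution.

The quasi-periodicity of $\zeta$ gives $\bar U=P\theta-\zeta(\theta)$. For $Y>0$ we take $(z,Q)$ as independent variables, and claim that
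\begin{equation}\label{part}
\bar U_z=-\frac{z+P}{2Y},\qquad \bar U_Q=\frac{1-Az}{2Y}.
\end{equation}
The first equality follows from $\zeta'=-\wp$. By \eqref{Ab},
\begin{equation}\label{key}
(z+P)(z-b)-(1-Az)(z^2-Q)=AY^2.
\end{equation}
This identity says that the two sides of the second equality have the same $z$-derivative. Both sides tend to $0$ as $z\to\infty$, because $\bar U+\sqrt z$ is a convergent power series in $z^{-1/2}$ without constant term which depends analytically on $q$. This proves \eqref{part}.

We now eliminate $dQ$ by $3(z-b)\,dQ=3(z^2-Q)\,dz-2Y\,dY$ and use \eqref{key} again. This gives \eqref{dU} for $Y>0$. Since $\bar U$ is smooth and odd in $Y$, the formula holds on $\Omega$.
\end{proof}

\subsection{The derivative of the mass}

The substitution $U(\omega x)=\sqrt{12k}\,(u(x)-(1+r)/3)$ turns \eqref{sc} into \eqref{Ueq}. With $X:=4kr(r-1)$, the parameters are
\begin{equation}\label{zY}
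z=\frac{X+4k}3,\qquad Y=\frac{(12k)^{3/2}}{54}(r+1)(r-2)(2r-1),\qquad z^3-Y^2=kX^2.
\end{equation}
Here $z^3-3z-2-Y^2=(X+2)(kX-2k-1)$, which is positive for $r>r_0$ and vanishes at $r_0$. Thus $(z,Y)\in\Omega$, and $w\to1$ as $r\to r_0$. The relation \eqref{qdef} reads
\begin{equation}\label{lev}
kX^2=w^2(X+4k)+2R.
\end{equation}
Put
\begin{equation*}
\xi:=\frac Xw,\quad \kappa:=\frac kw,\quad s:=\xi-2,\quad t:=\kappa(\xi+2)-1,\quad S:=2\kappa\xi-1=\kappa s+t.
\end{equation*}
Then \eqref{lev} becomes $st=2a$. If $s$ and $t$ were both negative, we would have $3z/w=\xi+4\kappa<\xi+4/(\xi+2)\le3$, contrary to \eqref{qdef}. Hence
\begin{equation}\label{st}
st=2a,\qquad s>0,\qquad t>0.
\end{equation}
These conditions determine $X$ as a smooth function of $(w,k)\in(1,\infty)\times(0,\infty)$. From now on a prime on a function of $(w,k)$ means $\partial/\partial w$. Since $R'=-3wb$, we obtain from \eqref{lev}
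\begin{equation}\label{X1}
(2kX-w^2)X'=2w(X+4k-3b).
\end{equation}
As $2kX-w^2=w^2S>0$ and $z>b$, we have $X'>0$. Also, $X$ stays bounded when $w$ does. Therefore $r\mapsto w$ is an increasing diffeomorphism from $(r_0,\infty)$ onto $(1,\infty)$.

Define
\begin{align}
F_c(w,k):={}&\xi+4\kappa-3(1+y)+c\,(2\kappa+B\kappa\xi-1-y)\label{F1}\\
={}&(1-\kappa)s+(1+c)t-(3+c)y-\frac c2\kappa\xi(m-y).\label{F2}
\end{align}
This function is affine in $c$, and $F_0=3(z-b)/w>0$.

\begin{lem}\label{lem:K}
There holds $\cK'(r)=(1+\delta)F_c/F_0$.
\end{lem}

\begin{proof}
From \eqref{zY} we compute
\begin{equation*}
\frac{dY}{dr}=\sqrt{12k}\,\frac{X-2k}3,\qquad 3Y\frac{dz}{dr}-2z\frac{dY}{dr}=-2\sqrt{12k}\,kX.
\end{equation*}
Hence \eqref{dU} gives
\begin{equation*}
\frac{d\bar u}{dr}=\frac13-\frac{X-2k-3kAX}{9(z-b)}=\frac{2k+kAX-b}{3(z-b)},
\end{equation*}
and the assertion follows from \eqref{mass}.
\end{proof}

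\section{Turning points}\label{sec:tp}

In this section $c$ and $k$ are treated as independent parameters. Our goal is the following proposition.

\begin{prop}\label{prop:F}
If $-1\le c\le0$, then $F_c>0$. For $0<c\le1$, there is $k_*(c)>0$ such that the function $F_c(\cdot,k)$
\begin{enumerate}[(i)]
\item is positive if $k<k_*(c)$;
\item is positive except for one zero if $k=k_*(c)$;
\item has exactly two zeros, both simple, and is negative exactly between them if $k>k_*(c)$.
\end{enumerate}
The function $k_*$ is continuous and nonincreasing, and $k_*(c)\to\infty$ as $c\to0$.
\end{prop}

\subsection{Location of the set where $F_c\le0$}

\begin{lem}\label{lem:neg}
If $-1\le c\le0$, then $F_c>0$.
\end{lem}

\begin{proof}
Since $F_0>0$, it is enough to treat $c=-1$. Lemma~\ref{lem:E} gives $y<0.4$ and $y<m$. We have $\kappa s=(s+2a)/(4+s)\le s/4+a/2$ and $2\kappa\xi\ge1+t$. Thus \eqref{F2} and \eqref{st} yield
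\begin{align*}
F_{-1}&\ge\frac34s+\frac{(1+t)(m-y)}4-\frac a2-2y\\
&\ge\sqrt{\frac32a(m-y)}+\frac{m-y}4-\frac a2-2y.
\end{align*}
For $q\ge1/40$, this is positive by Lemma~\ref{lem:E}~(iii). For $q\le1/40$, we have $m-y>\max\{0.72,0.64a\}$, so that the square root exceeds $0.51\sqrt a+0.48a$. Since $2y<0.57\sqrt a$, we get $F_{-1}>0.18-0.06\sqrt a-0.02a>0$.
\end{proof}

\begin{lem}\label{lem:loc}
Let $0<c\le1$ and $F_c(w,k)\le0$. Then $q>1/40$ and
\begin{equation*}
2<\xi<2.5,\quad \frac29<\kappa<0.301,\quad \kappa\xi<0.601,\quad S\le0.18m,\quad z\le1.116w.
\end{equation*}
\end{lem}

\begin{proof}
Since $F_0>0$, the assumption implies $F_1\le0$, that is,
\begin{equation}\label{F1n}
\xi+6\kappa+B\kappa\xi\le4(1+y).
\end{equation}
By \eqref{st},
\begin{equation*}
\kappa=\frac{1+t}{4+s}\ge\frac14-\frac s{16}+\frac t4-\frac a8,
\end{equation*}
and therefore
\begin{equation*}
\xi+6\kappa\ge\frac72+\frac58s+\frac32t-\frac34a\ge\frac72+\sqrt{\frac{15}2a}-\frac34a.
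\end{equation*}
Inserting this and $\kappa\xi>1/2$ into \eqref{F1n}, we obtain
\begin{equation}\label{star}
2.73\sqrt a\le\frac34a+\frac{15}4y+\frac m4.
\end{equation}
As $5y<\sqrt{2a}$, it follows that $1.66\sqrt a-0.75a\le m/4<1/2$. The left-hand side is concave in $\sqrt a$ and exceeds $1/2$ at $\sqrt a=0.4$ and at $\sqrt a=\sqrt2$. Hence $\sqrt a<0.4$, and then $h:=\sqrt a/m<0.19$. In particular $y\le1.08a(2-m)/m$.

Suppose that $q\le1/40$. Then $m>1.12$ and $h>0.123$. Dividing \eqref{star} by $m$ gives
\begin{equation*}
2.73h\le\{0.75m+4.05(2-m)\}h^2+\frac14\le4.41h^2+\frac14.
\end{equation*}
This inequality fails at $h=0.123$ and at $h=0.19$, hence by convexity also between them. Thus $q>1/40$.

Now \eqref{F1n} and Lemma~\ref{lem:E}~(iii) give $\xi+\kappa(6+0.439\xi)\le4.064$. Since $\xi>2$,
\begin{equation*}
\kappa<\frac{2.064}{6.878}<0.301,\qquad \kappa\xi\le\frac{\xi(4.064-\xi)}{6.878}<0.601.
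\end{equation*}
We also have $\kappa>1/(\xi+2)$, and the increasing function $\xi+(6+0.439\xi)/(\xi+2)$ exceeds $4.07$ at $\xi=2.5$. Hence $\xi<2.5$ and $\kappa>2/9$.

Finally, \eqref{F2} with $c=1$ shows that
\begin{equation*}
2S\le(1-\kappa)s+2t\le4y+0.3005m\le0.36m.
\end{equation*}
Since $t=2a/s>4a$, the same inequality gives
\begin{equation*}
3\left(\frac zw-1\right)=(1-\kappa)s+t\le4(y-a)+0.3005m<0.346.\qedhere
\end{equation*}
\end{proof}

\subsection{Degenerate zeros}

We fix $c\in(0,1]$ and write $F=F_c$ and $M:=1+c\kappa B$. By Lemma~\ref{lem:loc}, the estimates of Lemma~\ref{lem:E}~(iii) are available at every zero of $F$.

\begin{lem}\label{lem:Fww}
If $F=F_w=0$, then $F_{ww}>0$.
\end{lem}

\begin{proof}
Put $G:=wF=(1+ckA)X+(4+2c)k-(3+c)b$. We have to show that $G''>0$. Note that
\begin{gather*}
w^2A'=\dot B-B,\qquad w^3A''=\ddot B-3\dot B+2B,\\
b'=1+y+\dot y\in[0.93,1],\qquad wb''=\dot y+\ddot y.
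\end{gather*}
The condition $G'=0$ reads
\begin{equation*}
MX'=(3+c)b'+c\kappa\xi(B-\dot B).
\end{equation*}
Since $0<\dot B<B$, $M\le1+c/3$ and $\xi<4b'$, the number $\ell:=X'/b'$ lies in $[3,4]$. Differentiating \eqref{X1}, we find
\begin{equation*}
S(wX''-X')=4X'-2\kappa X'^2-6b'\ge b'(4\ell-0.602\ell^2-6).
\end{equation*}
The last factor is concave in $\ell$ and positive at $\ell=3$ and $\ell=4$. Hence $wX''>X'\ge2.79$.

Lemma~\ref{lem:E} gives $\dot B=\dot y/2+(m+y)/4$ and
\begin{equation*}
\ddot B-3\dot B+2B=\frac{\ddot y}2-\frac54\dot y+2-\frac{15}8m+\frac y8\ge\frac{\ddot y}2-0.11.
\end{equation*}
Consequently,
\begin{align*}
wG''&=MwX''+2c\kappa(\dot B-B)X'+c\kappa\xi(\ddot B-3\dot B+2B)-(3+c)(\dot y+\ddot y)\\
&\ge(1-c\kappa B)X'-0.11c\kappa\xi-\Big(3+c-\frac{c\kappa\xi}2\Big)\ddot y\\
&\ge0.699\cdot2.79-0.07-4\cdot0.38>0.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lem:Fk}
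If $F=F_w=0$, then $F_k<0$.
\end{lem}

\begin{proof}
We compute $F_k$ in two ways. Put $\rho:=t/s$. From \eqref{st} we have $S\,d\xi=2\,da-(\xi^2-4)\,d\kappa$. Hence
\begin{equation}\label{Fk1}
kF_k=\kappa\left(4+2c+cB\xi-M\frac{\xi+2}{\kappa+\rho}\right).
\end{equation}
On the other hand, the operator $k\partial_k+w\partial_w$ annihilates $\kappa$. Since $F_w=0$, we get
\begin{equation*}
kF_k=-MZ+c\kappa\xi\dot B-(3+c)\dot y,\qquad Z:=-\frac{2\dot a}S\ge\frac{6st}{mS}.
\end{equation*}
By $S\le0.18m$ and $\nu\le12.08-7m$,
\begin{equation*}
4|\dot y|=2\sigma\nu\le\frac{2.06\,\nu st}{m^2}\le0.0618\,\nu Z\le(0.75-0.43m)Z.
\end{equation*}
Thus $Z-4|\dot y|\ge0.65mZ\ge3.9st/S$. Moreover, $c\kappa\xi\dot B\le c\kappa\xi(m-y)/4$. The last quantity is less than $0.17$, and by \eqref{F2} and $F=0$ it is also at most $s/2+t$. Therefore
\begin{equation}\label{Fk2}
kF_k\le\min\Big\{0.17,\ \frac s2+t\Big\}-\frac{3.9st}S.
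\end{equation}

Suppose that $F_k\ge0$. Then \eqref{Fk2} gives $(0.5+\rho)(0.301+\rho)\ge3.9\rho$, so that $\rho<0.06$ or $\rho>3$. In the first case \eqref{Fk1} yields $kF_k\le\kappa(8.5-4/0.361)<0$. In the second case it yields $kF_k\ge\kappa(4+2c-1.5M)\ge2.5\kappa>0.5$, which contradicts \eqref{Fk2}.
\end{proof}

\subsection{The number of zeros}

\begin{lem}\label{lem:sl}
For every sufficiently large $w$, the function $F(w,\cdot)$ has at most two zeros, and $F(w,w/4)<0$.
\end{lem}

\begin{proof}
For fixed $w$ we may use $s\in(0,\infty)$ in place of $k$. The function $\kappa=(1+2a/s)/(4+s)$ is decreasing and convex in $s$, and
\begin{equation*}
F=2+s+(4+2c-2cB)\kappa+cB\Big(1+\frac{2a}s\Big)-(3+c)(1+y).
\end{equation*}
This is strictly convex in $s$, which proves the first assertion.

If $\kappa=1/4$, then $t=s/4$ and $s=\sqrt{8a}$. By \eqref{F2}, we get $F\le\frac54\sqrt{8a}-cm/4$. This is negative for large $w$, because $a/m^2\to0$.
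\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:F}]
In view of Lemma~\ref{lem:neg}, let $0<c\le1$, and let $\Gamma$ be the zero set of $F_c$ in the $(w,k)$-plane. By Lemma~\ref{lem:loc}, $F_c$ is positive for $q\le1/40$, and
\begin{equation}\label{cpt}
\{F_c\le0\}\subset\{q\ge1/40,\ 2w/9\le k\le0.301w\}.
\end{equation}
Hence $k$ is a proper function on $\Gamma$. By Lemmas~\ref{lem:sl} and \ref{lem:Fk}, $\Gamma$ is a nonempty smooth one-dimensional manifold without boundary.

The critical points of $k|_\Gamma$ are the points where $F_w=0$. Near such a point, $\Gamma$ is a graph over $w$ with
\begin{equation*}
\frac{d^2k}{dw^2}=-\frac{F_{ww}}{F_k}>0
\end{equation*}
at that point, by Lemmas~\ref{lem:Fww} and \ref{lem:Fk}. Thus every critical point is a strict local minimum. It follows that each component of $\Gamma$ is an open arc with exactly one critical point, and that $k\to\infty$ at both of its ends. By \eqref{cpt}, also $w\to\infty$ at both ends. Each component therefore meets every line $w=\mathrm{const}$ with large $w$ at least twice, and Lemma~\ref{lem:sl} shows that $\Gamma$ is connected. Assertions (i)--(iii) follow with $k_*(c):=\min_\Gamma k$.

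We now have
\begin{equation*}
k_*(c)=\min\{k;\ F_c(w,k)\le0\mbox{ for some }w\}=\inf\{k;\ F_c(w,k)<0\mbox{ for some }w\}.
\end{equation*}
The first expression is lower semicontinuous in $c$ by \eqref{cpt}, and the second is upper semicontinuous. Since $F_0>0$, the closed set $\{F_c\le0\}$ shrinks as $c$ decreases, and by \eqref{cpt} its part in $\{k\le C\}$ is empty for small $c$. This gives the remaining assertions.
\end{proof}

\section{Stability}\label{sec:st}

This section relates the spectrum of \eqref{evp} to the sign of $\cK'$.

\begin{prop}\label{prop:st}
The solution with parameter $r$ is unstable if $\cK'(r)>0$. It is stable if $D=\infty$ and $\cK'(r)<0$.
\end{prop}

Let $\lambda_0>\lambda_1>\cdots$ be the Neumann eigenvalues on $(0,\omega)$ of
\begin{equation*}
L:=\frac{d^2}{dx^2}-6U^2+6z.
\end{equation*}
We use the following standard consequence of the min-max principle and Picone's identity:
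\begin{equation}\label{cmp}
\begin{gathered}
\mbox{if $\phi$ satisfies the Neumann condition, has exactly $j$ zeros in $[0,\omega]$,}\\
\mbox{all simple, and $\phi L\phi\le\Lambda\phi^2$, then $\lambda_j\le\Lambda$.}
\end{gathered}
\end{equation}

\begin{lem}\label{lem:ind}
For every $(z,Y)\in\Omega$, we have $\lambda_0>0>\lambda_1$.
\end{lem}

\begin{proof}
The function $U_x$ is a positive Dirichlet eigenfunction with eigenvalue $0$, and hence $\lambda_0>0$. Differentiating \eqref{Ueq} gives $LU_Y=-4$ and $LU_z=-6U$. If $\lambda_1=0$, its eigenfunction would be orthogonal to $1$ and $U$. This is impossible, because it changes sign exactly once and $U$ is monotone. For $Y=0$ we have $LU=-4U^3$, so that $\lambda_1\le0$ by \eqref{cmp}. Since $\Omega$ is connected, the lemma follows.
\end{proof}

\begin{lem}\label{lem:gap}
If $F_1\le0$, then $\lambda_0\le3.44w$ and $\lambda_1\le-3.76w$.
\end{lem}

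\begin{proof}
Replacing $U(x)$ by $-U(\omega-x)$ if necessary, we may assume that $Y\ge0$. Put
\begin{gather*}
\alpha:=\sqrt{z-e_3},\qquad \beta:=\sqrt{z-e_2},\qquad \gamma:=\sqrt{z-e_1},\\
p:=\alpha-\beta,\qquad \varrho:=\sqrt{\beta^2+\gamma^2}.
\end{gather*}
We have $(e_3/w-1)^2(e_3/w+2)=2a<0.04$, and so $-2w<e_3<-1.995w$. Since $\varrho^2=2z+e_3$, $\alpha^2=(\varrho^2-3e_3)/2$ and $z\le1.116w$, we obtain
\begin{equation}\label{abg}
\varrho\le0.487\sqrt w,\qquad 2.99w+\varrho^2/2\le\alpha^2\le3.116w.
\end{equation}
In particular, $\alpha>2\varrho$ and $4p>10\gamma$.

As $Y=\alpha\beta\gamma$, the identity \eqref{fi} can be written as
\begin{equation*}
U_x^2=HW,\qquad H:=(\alpha+\beta)^2-(U-\gamma)^2,\qquad W:=p^2-T^2,\qquad T:=U+\gamma.
\end{equation*}
The function $U$ runs between the two middle zeros of this quartic. Thus $T$ runs from $-p$ to $p$, and $H-W=4(\alpha\beta+\gamma U)>0$. Direct differentiation gives
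\begin{gather*}
H_{xx}=2H(U^2-\gamma^2-W)+2(U-\gamma)^2W,\\
L\sqrt H=V(T)\sqrt H,\qquad L(T\sqrt H)=-3p^2(T-2\gamma)\sqrt H,
\end{gather*}
where $V(T):=(\alpha+\beta)^2-2(T-2\gamma)(2T-\gamma)$.

Using $W\le H$ in the last term of $H_{xx}$, we get $LH\le4(\alpha\beta+\gamma^2)H$. Hence \eqref{cmp} and \eqref{abg} give
\begin{equation*}
\lambda_0\le4(\alpha\beta+\varrho^2-\beta^2)\le4\alpha\varrho\le3.44w.
\end{equation*}

To estimate $\lambda_1$, we choose $\eta\in[0,3\gamma/2]$ with $3p^2(2\gamma-\eta)=\eta V(\eta)$. This is possible by the intermediate value theorem, since $V(3\gamma/2)>p^2$. The function $\phi:=(T-\eta)\sqrt H$ has exactly one zero, and
\begin{equation*}
L\phi=\{-3p^2+\eta(4T+4\eta-10\gamma)\}\phi.
\end{equation*}
The expression in braces is at most its value for $T=p$ and $\eta=3\gamma/2$. By \eqref{cmp} and two applications of the Cauchy--Schwarz inequality,
\begin{equation*}
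-\lambda_1\ge3(p-\gamma)^2+3\gamma^2\ge\frac3{17}(4\alpha-4\beta-3\gamma)^2\ge\frac3{17}(4\alpha-5\varrho)^2.
\end{equation*}
The function $4(2.99w+\varrho^2/2)^{1/2}-5\varrho$ decreases in $\varrho$ and exceeds $4.617\sqrt w$ at $\varrho=0.487\sqrt w$. Hence $-\lambda_1\ge3.76w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:st}]
Put $g:=f_v=u(u-1)$ and $\cL:=\vep^2d^2/dx^2+f_u-\delta f_v$. The Neumann eigenvalues of $\cL$ on $(0,1)$ are $\mu_j=(1+\delta)\lambda_j/(24k)$. Differentiating \eqref{sc} gives $\cL u_r=-(1+\delta)g$, so that
\begin{equation}\label{det}
1-(1-\delta)\overline{\cL^{-1}g}=\frac{\cK'(r)}{1+\delta}.
\end{equation}

Assume first that $\cK'(r)>0$. Set $J_0\varphi:=\bar\varphi$. For $\mu>0$, set $J_\mu:=\mu(\mu-D\,d^2/dx^2)^{-1}$ with the Neumann condition if $D<\infty$, and $J_\mu:=J_0$ if $D=\infty$. For $\mu>0$, the problem \eqref{evp} is equivalent to
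\begin{equation}\label{red}
\{\mu-\cL+(1-\delta)gJ_\mu\}\varphi=0,\qquad \psi=-\delta\varphi-(1-\delta)J_\mu\varphi.
\end{equation}
Fix $C>\mu_0$. On $L^2(0,1)$, the operators
\begin{equation*}
(\mu+C-\cL)^{-1}\{\mu-\cL+(1-\delta)gJ_\mu\},\qquad \mu\ge0,
\end{equation*}
are compact perturbations of the identity. They are norm continuous in $\mu$ and tend to the identity as $\mu\to\infty$. At $\mu=0$ the operator is the product of $-(C-\cL)^{-1}\cL$ and $I-(1-\delta)(\cL^{-1}g)J_0$. By Lemma~\ref{lem:ind} and \eqref{det}, these factors have Leray--Schauder degrees $-1$ and $1$. Hence \eqref{red} has a nontrivial solution for some $\mu>0$.

Assume next that $D=\infty$ and $\cK'(r)<0$. Then $\delta=0$, $c=1$ and $F_1<0$, and \eqref{evp} reads $\cL\varphi-g\bar\varphi=\mu\varphi$. Let $\phi_j$ be real orthonormal eigenfunctions of $\cL$. For $\operatorname{Re}\mu\ge0$, define
\begin{equation*}
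\Phi(\mu):=\mu-\mu_0+d_0+\sum_{j\ge1}d_j\frac{\mu-\mu_0}{\mu-\mu_j},\qquad d_j:=\overline{\phi_j}\cdot\overline{g\phi_j}.
\end{equation*}
Every eigenvalue $\mu$ with $\operatorname{Re}\mu\ge0$ is a zero of $\Phi$. Indeed, its eigenfunction has nonzero mean, since otherwise it would be a multiple of $\phi_0$, which does not change sign. For $\mu\ne\mu_0$ the claim follows by taking the mean of $\varphi=-\bar\varphi(\mu-\cL)^{-1}g$. For $\mu=\mu_0$, the solvability condition gives $d_0=0$.

Set
\begin{equation*}
\Theta(\mu):=1+\sum_{j\ge1}d_j\frac{\mu_0-\mu_j}{|\mu-\mu_j|^2}.
\end{equation*}
Then $\operatorname{Im}\Phi(\mu)=\Theta(\mu)\operatorname{Im}\mu$, and $d\Phi/d\mu=\Theta$ on the real half-line. Moreover, $\Phi(0)=-\mu_0\cK'(r)>0$ by \eqref{det}. It therefore suffices to show that $\Theta(\mu)>0$ for $\operatorname{Re}\mu\ge0$.

Multiplying \eqref{sc} by $u+r-1$ and integrating, we get
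\begin{equation*}
r(r-1)\bar g-\|g\|^2=\vep^2\|u_x\|^2\ge0,
\end{equation*}
where $\|\cdot\|$ is the $L^2$ norm. Since $\sum d_j=\bar g$ and $\sum|d_j|\le\|g\|$,
\begin{equation*}
\sum_{d_j<0}|d_j|\le\frac12\left(\|g\|-\frac{\|g\|^2}{r(r-1)}\right)\le\frac{r(r-1)}8=\frac X{32k}.
\end{equation*}
Lemmas~\ref{lem:loc} and \ref{lem:gap} now give
\begin{equation*}
\Theta(\mu)\ge1-\frac X{32k}\cdot\frac{\mu_0+|\mu_1|}{\mu_1^2}
=1-\frac{3X}4\cdot\frac{\lambda_0+|\lambda_1|}{\lambda_1^2}
\ge1-\frac{15}8\cdot\frac{7.2}{3.76^2}>0.\qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem~\ref{mthm}}\label{sec:pf}

\begin{proof}[Proof of Theorem~\ref{mthm}]
The curve of increasing solutions was constructed in Section~\ref{sec:pre}. It is smooth by Lemma~\ref{lem:U}, and the limits of $\cK$ are given by \eqref{lim}.

Fix $D$. If $\vep\ge\sqrt D$, then $c\le0$, and $\cK'>0$ by Lemma~\ref{lem:K} and Proposition~\ref{prop:F}. On $(0,\sqrt D)$, the number $k=(\vep^{-2}+D^{-1})/(2\pi^2)$ is strictly decreasing in $\vep$, and $c\in(0,1]$ is nonincreasing. Hence $k-k_*(c)$ is continuous and strictly decreasing in $\vep$, and it tends to $\infty$ as $\vep\to0$. It becomes negative as $\vep\to\sqrt D$, because $c\to0$ if $D<\infty$ and $k\to0$ if $D=\infty$. Let $\vep_*$ be its zero. Since $r\mapsto w$ is an increasing diffeomorphism, (i) and (ii) follow from Lemma~\ref{lem:K} and Proposition~\ref{prop:F}.

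Assertion (iii) and the first part of (iv) are Proposition~\ref{prop:st}. If $\cK'(r)=0$, then $(u_r,v_r)$ is a nontrivial solution of \eqref{evp} with $\mu=0$, so that the solution is not stable. This gives the rest of (iv).
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:E}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:E}]
We start with (i). Since $dP/dq<0$, we have $P^2<Q$. This and $R^2<Q^3$ show that $m,a\in(0,2)$. The identities \eqref{Ab} read
\begin{equation}\label{alg}
2B=2+y-m,\qquad 2aB=my.
\end{equation}
They give $y>0$, $y(m-a)=a(2-m)$ and $m(a+y)=a(2+y)$. In particular $m>a$. The definitions of $A$ and $b$ yield
\begin{equation*}
\dot m=1-m-B=-\frac{m+y}2,\qquad \dot a=-3(a+y)=-\frac{3a(2+y)}m.
\end{equation*}
Differentiating $a(2+y-m)=my$ then gives $\dot y=-\sigma\nu/2$. It follows that $m$ is decreasing and that
\begin{equation}\label{mon}
w\frac d{dw}\log\frac a{m^2}=\frac{m-6-2y}m<-2,\qquad w\frac d{dw}\log\frac a{m^6}=\frac{3m-6}m<0.
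\end{equation}
In particular $a/m^2\to0$ as $w\to\infty$.

Next we show that $25y^2<2a$. As $q\to0$, we have $b=\frac75(1+48q)+O(q^2)$, and therefore
\begin{equation*}
25y^2=4-2016q+O(q^2),\qquad 2a=4-1728q+O(q^2).
\end{equation*}
So the inequality holds for small $q$. Since $\sigma=y(2+y)/\{m(2-m)\}$,
\begin{equation*}
w\frac d{dw}\log\frac{y^2}a=-\frac{(2+y)(6+5y-4m)}{m(2-m)}.
\end{equation*}
At a point where $25y^2=2a$, we have $5y<2$, and \eqref{alg} gives $m=25y(2+y)/(2+25y)$. Thus
\begin{equation*}
6+5y-4m=\frac{(2-5y)(6-5y)}{2+25y}>0,
\end{equation*}
and $y^2/a$ has negative derivative there. Hence there is no first point of equality, and (i) is proved.

At $q=1/40$, the first eight terms of each series give
\begin{equation*}
P\approx0.35343,\qquad Q\approx8.46215,\qquad R\approx-24.14103,
\end{equation*}
with errors less than $2\cdot10^{-5}$. At this point, therefore,
\begin{equation*}
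1.1214<m<1.1216,\qquad 0.0192<a<0.0194.
\end{equation*}
Together with \eqref{mon} and $\dot m<0$, this proves (ii), and it shows that
\begin{equation*}
m<1.122,\qquad a<m^6/100\qquad\mbox{for }q\ge1/40.
\end{equation*}

It remains to derive (iii) from these two bounds. They give $a<0.0178m$ and
\begin{equation*}
y\le\frac{m^5(2-m)}{98.2}<0.0142m,\qquad \sigma=\frac{a(2+y)}{m(m-a)}\le\frac{2.06a}{m^2},
\end{equation*}
where we have used that $m^4(2-m)$ increases on $(0,1.122)$. Also,
\begin{equation*}
y-a=\frac{a(2-2m+a)}{m-a}\le\max_{m>0}\frac{m^5(2.02-2m)}{98}<0.002.
\end{equation*}
We have $\sigma\ge2y$ and $4<\nu\le12.08-7m$. As $m^3(12.08-7m)$ increases on $(0,1.122)$,
\begin{equation*}
y\le-\dot y\le0.0103\,m^4(12.08-7m)\le0.062m.
\end{equation*}
The equations in (i) give $\dot\sigma/\sigma=-(6+5y-m)/(m-a)$ and $\dot\nu=5\dot y+\frac72(m+y)>0$. Hence
\begin{equation*}
\ddot y=\dot y\,\frac{\dot\sigma}\sigma-\frac{\sigma\dot\nu}2\le0.062m\cdot\frac6{0.982m}<0.38.
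\end{equation*}
The bounds on $B=1-(m-y)/2$ and $\dot B=\dot y/2+(m+y)/4$ follow from those on $m$, $y$ and $\dot y$.
\end{proof}

\end{document}
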